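\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hr}{H_{\rm rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Competing nonlocal terms with arbitrary repulsion]{A Berestycki--Lions theorem for competing nonlocal terms\\ with an arbitrary repulsive nonlinearity}
\author{Claude}
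\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the existence of a nontrivial bounded finite energy solution to
$$-\Delta u+\omega u=\big(I_\alpha*F(u)\big)f(u)-\big(I_\beta*G(u)\big)g(u)\quad\text{in }\RN,$$
where $N\ge3$, $\omega\ge0$ and $0\le\beta\le\alpha<N$. We assume only that $F$ is subcritical and that $G\ge0$. No growth or sign condition is imposed on the continuous functions $f=F'$ and $g=G'$. For symmetric nonlinearities we find infinitely many radial solutions. Under a mild condition at infinity we also find a ground state and, for even $F,G$ and every $N\ge4$, infinitely many nonradial solutions. Examples show that the range $\beta\le\alpha$ is optimal and that ground states need not be radial. The main tool is an $L^\infty$ estimate for radial solutions which is independent of $G$.
\end{abstract}

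\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{eq}
-\Delta u+\omega u=\big(I_\alpha*F(u)\big)f(u)-\big(I_\beta*G(u)\big)g(u)\qquad\text{in }\RN .
\end{equation}
Here $N\ge3$, $\omega\ge0$, $\alpha,\beta\in[0,N)$, the functions $F,G\in\cC^1(\R)$ vanish at $0$, and $f=F'$, $g=G'$. For $0<\gamma<N$ the Riesz kernel is $I_\gamma(x)=c_{N,\gamma}|x|^{\gamma-N}$, and $I_0$ is the Dirac mass.

For $\alpha=\beta=0$ this is the scalar field equation, for which Berestycki and Lions \cite{BL} found a ground state and infinitely many radial solutions under almost necessary conditions. For $G=0$ and $\alpha,\omega>0$ it is the Choquard equation. The corresponding results are then due to Moroz and Van Schaftingen \cite{MV} and to Cingolani, Gallo and Tanaka \cite{CGT}, who assume a critical growth bound on $f$. Repulsive terms of power type are considered, for instance, in \cite{LM}, and in \cite{BGH} under a mass constraint.

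To describe what is known for general $F$ and $G$, put $2^*=\frac{2N}{N-2}$, $p=\frac{2N}{N+\alpha}$ and
$$H=\mathcal D^{1,2}(\RN),\ \ q=2^*\quad\text{if }\omega=0,\qquad\qquad H=H^1(\RN),\ \ q=2\quad\text{if }\omega>0,$$
with the norm $\|u\|^2=\|\nabla u\|_2^2+\omega\|u\|_2^2$. Consider the following conditions:
\begin{itemize}
\item[$(A_1)$] $G\ge0$;
\item[$(A_2)$] $F(s)=o(|s|^{q/p})$ as $s\to0$, and $F(s)=o(|s|^{\frac{N+\alpha}{N-2}})$ as $|s|\to\infty$;
\item[$(A_3)$] for some $s_0\in\R$ we have $F(s_0)\neq0$ if $\alpha>\beta$, $|F(s_0)|>G(s_0)$ if $\alpha=\beta>0$, and $F(s_0)^2>G(s_0)^2+\omega s_0^2$ if $\alpha=\beta=0$.
\end{itemize}
The closest work to ours is that of d'Avenia, Mederski and Pomponio \cite{DMP}. For $\beta\le\alpha$ they obtained one radial weak solution of \eqref{eq} and, if $F,G$ are even and $N=4$ or $N\ge6$, one nonradial weak solution. Besides $(A_2)$ and a form of $(A_3)$, they require
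\begin{equation}\label{old}
|sf(s)|\le C\big(|s|^{q/p}+|s|^{\frac{N+\alpha}{N-2}}\big),\qquad 0\le sg(s)\le C\big(|s|^{r}+|s|^{\frac{N+\beta}{N-2}}\big)
\end{equation}
for some $\frac{2\beta}{N-2}<r\le\frac{N+\beta}{N-2}$. This is a strong restriction. For the Coulomb kernel in $\R^3$ it admits $G(s)=|s|^r$ only when $4<r\le5$, so it excludes the Hartree repulsion $(I_2*u^2)u$.

We show that \eqref{old} can be removed altogether, keeping only its consequence $(A_1)$. Thus $G$ may be any power $|s|^r$ with $r>1$, it may grow exponentially, and it may oscillate.

Write $D_\gamma(\rho)=\int_{\RN}(I_\gamma*\rho)\rho\,dx$ and
$$\cF(u)=D_\alpha(F(u)),\qquad \cG(u)=D_\beta(G(u)),\qquad \cI(u)=\|u\|^2-\cF(u)+\cG(u).$$
By a \emph{solution} we always mean a function $u\in H\cap L^\infty(\RN)$ with $\cG(u)<\infty$ which satisfies the equation in the sense of distributions. Solutions belong to $W^{2,r}_{\rm loc}(\RN)$ for all $r<\infty$, and radial ones are of class $\cC^2$. A \emph{ground state} minimizes $\cI$ among all nontrivial solutions. Our main result is the following.

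\begin{Th}\label{T1}
Let $0\le\beta\le\alpha<N$ and assume $(A_1)$ and $(A_2)$. Then \eqref{eq} has a nontrivial solution if and only if $(A_3)$ holds. In that case:
\begin{itemize}
\item[(a)] there is a nontrivial radial solution which does not change sign, and $\cI$ attains a positive minimum on the set of nontrivial radial solutions;
\item[(b)] if $G$ is even and $F$ is even or odd, there are radial solutions $u_k$ with $\cI(u_k)\to\infty$.
\end{itemize}
\end{Th}

Outside the radial class we need a condition at infinity. It is weaker than \eqref{old} and still puts no upper bound on $G$:
\begin{itemize}
\item[$(A_4)$] there are $s_1,C>0$ such that $|f(s)|\le C|s|^{\frac{\alpha+2}{N-2}}$ and $sg(s)\ge0$ for $|s|\ge s_1$.
\end{itemize}

\begin{Th}\label{T2}
Let $0\le\beta\le\alpha<N$ and assume $(A_1)$--$(A_4)$. Then \eqref{eq} has a ground state. If $N\ge4$ and $F,G$ are even, it also has nonradial solutions $u_k$ with $\cI(u_k)\to\infty$.
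\end{Th}

For $\beta>\alpha$ the repulsion dominates at large distances, and its strength matters. We denote by $(P_\mu)$, $\mu\ge0$, problem \eqref{eq} with $G$ replaced by $\sqrt\mu\,G$, that is,
$$\cR_\mu(u):=-\Delta u+\omega u-\big(I_\alpha*F(u)\big)f(u)+\mu\big(I_\beta*G(u)\big)g(u)=0.$$

\begin{Th}\label{T3}
Let $0\le\alpha<\beta<N$ and assume $(A_1)$ and $(A_2)$. Suppose that $F\not\equiv0$ and, if $\alpha=0$, that $F(s_0)^2>\omega s_0^2$ for some $s_0$. Then $(P_\mu)$ has a nontrivial radial solution for all small $\mu>0$. If $G$ is even and $F$ is even or odd, the number of radial solutions with distinct energies tends to infinity as $\mu\to0$.
\end{Th}

One example shows both that Theorem \ref{T1} fails for every $\beta>\alpha$, and that the ground state may differ from all the radial solutions. It satisfies \eqref{old} as well as $(A_1)$, $(A_2)$ and $(A_4)$.

\begin{Th}\label{T4}
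Let $G(s)=|s|^{\frac{N+\beta}{N-2}}$ and $F=\eps F_0$, where $F_0\in\cC^1(\R,[0,1])$ is supported in $[1,2]$ and $F_0\not\equiv0$. For all small $\eps>0$:
\begin{itemize}
\item[(a)] if $\alpha<\beta$, then $0$ is the only weak solution of \eqref{eq} in $H$;
\item[(b)] if $1<\beta<\alpha$, then no ground state is radial about any point.
\end{itemize}
\end{Th}

We do not know whether $(A_4)$ is needed in Theorem \ref{T2}, nor whether its second assertion holds for $N=3$. For the latter question in the local case see \cite{TW}.

We now explain the method. We truncate $F$ and $G$ at a large height, solve the truncated problem, and show that the solution stays below that height. The last step is the main difficulty. Elliptic iteration is not available, since nothing is known about $f$ and $g$. The maximum principle argument of \cite{BL} does not apply either, since the coefficients of $f(u)$ and $g(u)$ depend on $x$. We use instead the radial energy identity, which involves only the densities $F(u)$ and $G(u)$. It imposes a one-sided condition on $G(u)$. From this condition, by touching $G(u)$ from below with a barrier, we derive a weak Harnack inequality whose leading constant does not depend on the width of the annulus. Iteration then gives an $L^\infty$ bound independent of $G$ (Section \ref{se3}).

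The variational part combines known ideas. We add the dilation as a variable, following Jeanjean \cite{J} and Hirata, Ikoma and Tanaka \cite{HIT}; this is also done in \cite{DMP,MV}. As $\cG$ may be infinite, we use only paths of compactly supported functions. The odd paths are built on distant annuli as in \cite{CGT}. The nonradial symmetries are those of Bartsch and Willem \cite{BW} and, for $N=5$, of Ji and Luo \cite{JL}. For Theorem \ref{T3} we modify the repulsive energy in the spirit of \cite{ADP}. Theorem \ref{T4} has analogues for the Schr\"odinger--Poisson equation, due to Ruiz \cite{R1,R2}.

Below, $B_R$ is the ball of radius $R$ about $0$, $\chi_E$ is the indicator of $E$, and radial functions are also viewed as functions of $r=|x|$. The letters $c,C$ denote positive constants.

\section{Functional setting and compactness}\label{se2}

From now on $(A_1)$ and $(A_2)$ hold, and $\alpha,\beta\in[0,N)$ are arbitrary unless stated otherwise. The majorant $F^*(s)=\max_{|t|\le|s|}|F(t)|$ also satisfies $(A_2)$. Hence for each $\eps>0$ there are $\delta,C_\eps>0$ with
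\begin{equation}\label{Fstar}
F^*(s)^p\le\eps\big(|s|^q+|s|^{2^*}\big)+C_\eps\chi_{\{|s|>\delta\}} .
\end{equation}
The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{HLS}
|\cF(u)|\le D_\alpha(|F(u)|)\le C\|F^*(u)\|_p^2 .
\end{equation}
Since $p\le2\le q$, the right-hand side is bounded on bounded subsets of $H$ and is $o(\|u\|^2)$ as $\|u\|\to0$. When we say that a constant depends on $F^*$, we mean that it serves for every nonlinearity bounded in modulus by $F^*$.

Let $0<\gamma<N$ and $\rho\ge0$. Bounding the kernel from below on a ball, and then summing over dyadic annuli, we get for all $x$ and $T>0$
\begin{equation}\label{tail}
\int_{|y-x|<T}\rho\,dy\le CT^{\frac{N-\gamma}2}D_\gamma(\rho)^{\frac12},\qquad
\int_{|y-x|>T}I_\gamma(x-y)\rho(y)\,dy\le CT^{-\frac{N-\gamma}2}D_\gamma(\rho)^{\frac12}.
\end{equation}
In particular, and trivially also for $\gamma=0$,
\begin{equation}\label{pot}
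\|I_\gamma*\rho\|_\infty\le C\big(\|\rho\|_\infty+D_\gamma(\rho)^{1/2}\big).
\end{equation}
Thus both potentials of a solution $u$ are bounded, so $u\in W^{2,r}_{\rm loc}\cap\cC^1$ for all $r<\infty$. By \eqref{tail} the potentials are continuous, and so radial solutions are of class $\cC^2$.

Define
$$\cP_\mu(u)=(N-2)\|\nabla u\|_2^2+N\omega\|u\|_2^2-(N+\alpha)\cF(u)+(N+\beta)\mu\,\cG(u),\qquad\cP=\cP_1,$$
where $\mu\cG(u)=0$ if $\mu=0$. Note that
\begin{equation}\label{IP}
(N+\alpha)\cI(u)-\cP(u)=(\alpha+2)\|\nabla u\|_2^2+\alpha\omega\|u\|_2^2+(\alpha-\beta)\cG(u).
\end{equation}

\begin{Lem}\label{poh}
Every solution of $(P_\mu)$ satisfies $\cP_\mu(u)=0$.
\end{Lem}

\begin{proof}
As in \cite{MV}, test the equation with $2Y\cdot\nabla u$, where $Y(x)=\eta(x/R)x$ and $\eta\in\cC_0^\infty$ equals $1$ near $0$. As $R\to\infty$, the local terms tend to $-(N-2)\|\nabla u\|_2^2-N\omega\|u\|_2^2$. Let $(\gamma,\rho)$ be $(\alpha,F(u))$ or $(\beta,\sqrt\mu\,G(u))$. If $\gamma>0$, integration by parts with a regularized kernel and symmetrization show that $2\int(I_\gamma*\rho)\,Y\cdot\nabla\rho\,dx$ equals
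$$-\iint\Big[\dv Y(x)+\dv Y(y)-(N-\gamma)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\Big]I_\gamma(x-y)\rho(x)\rho(y)\,dxdy.$$
The bracket is bounded uniformly in $R$ and $D_\gamma(|\rho|)<\infty$, so the limit is $-(N+\gamma)D_\gamma(\rho)$. For $\gamma=0$ the same limit is immediate.
\end{proof}

We work in a space $X$ which is one of $H$, $\Hr$ and $H_\tau$. The space $\Hr$ consists of the functions in $H$ invariant under $\cO=O(N)$. The space $H_\tau$ is used only when $N\ge4$ and $F,G$ are even. It consists of the $\cO$-invariant $u\in H$ with $u\circ\tau=-u$, for the following $\cO$ and $\tau$.
\begin{itemize}
\item If $N\ne5$, fix $2\le M\le N/2$ with $N-2M\neq1$. Let $\cO=O(M)\times O(M)\times O(N-2M)$ and $\tau(x_1,x_2,x_3)=(x_2,x_1,x_3)$. Put $\zeta(x)=\sgn(|x_1|-|x_2|)$.
\item If $N=5$, identify $\R^5$ with the traceless symmetric $3\times3$ matrices. Let $\cO=SO(3)$ act by conjugation, and let $\tau x=-x$. Put $\zeta(x)=\sgn\det x$.
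\end{itemize}
Then $\zeta$ is $\cO$-invariant, $\zeta\circ\tau=-\zeta$ and $|\zeta|=1$ a.e. The only radial function in $H_\tau$ is $0$. For $X=H$ and $X=\Hr$ we put $\zeta=1$.

For each of these groups all orbits on the unit sphere are infinite. (The group $SO(3)$ is connected and fixes no nonzero traceless symmetric matrix.) By compactness of the sphere, the number of disjoint $\cO$-images of a unit cube tends to infinity with its distance from $0$. The next lemma is a variant of the vanishing lemma of Lions \cite{Lions}.

\begin{Lem}\label{comp}
Let $\{u_j\}$ be bounded in $X$.
\begin{itemize}
\item[(i)] If $X\ne H$ and $u_j\weakto u$, then $F(u_j)\to F(u)$ and $F^*(u_j)\to F^*(u)$ in $L^p(\RN)$. In particular $\cF(u_j)\to\cF(u)$.
\item[(ii)] If $X=H$ and $\cF(u_j)\not\to0$, then $u_j(\cdot+y_j)\weakto u\neq0$ along a subsequence, for suitable $y_j\in\RN$.
\end{itemize}
\end{Lem}

\begin{proof}
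Fix $\delta>0$. The sets $E_j=\{|u_j|>\delta\}$ have bounded measure, and $v_j=(|u_j|-\delta/2)^+$ is bounded in $H^1(\RN)$. On a unit cube $Q$ we have $|E_j\cap Q|^{2/2^*}\le C\|v_j\|_{H^1(Q)}^2$. So for any family $\mathcal Q$ of lattice cubes
$$\sum_{Q\in\mathcal Q}|E_j\cap Q|\le C\sup_{Q\in\mathcal Q}|E_j\cap Q|^{2/N}.$$
In case (i), $E_j$ is $\cO$-invariant, so $\sup_j|E_j\cap Q|\to0$ as $Q$ goes to infinity. Hence $\sup_j|E_j\setminus B_R|\to0$ as $R\to\infty$. By \eqref{Fstar}, $\{F^*(u_j)^p\}$ is tight and uniformly integrable, and Vitali's theorem applies.

In case (ii), \eqref{Fstar} and \eqref{HLS} show that $|E_j|\not\to0$ for some $\delta$. So $|E_j\cap Q_j|\ge c$ for some cubes $Q_j$ along a subsequence, and we use Rellich's theorem.
\end{proof}

\begin{Lem}\label{lim}
Let $u_j\weakto u$ in $H$ and $0\le\nu_j\to\nu$, with $\nu_j\cG(u_j)$ bounded. Suppose that $f,g$ have compact support, or that $\{u_j\}$ is bounded in $L^\infty$. If $\cR_{\nu_j}(u_j)\to0$ in the sense of distributions, then $u$ is a solution of $(P_\nu)$. If moreover $\cP_{\nu_j}(u_j)\to0$ and $\cF(u_j)\to\cF(u)$, then $u_j\to u$ in $H$ and $\nu_j\cG(u_j)\to\nu\cG(u)$.
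\end{Lem}

\begin{proof}
We may assume that $u_j\to u$ a.e. The functions $F(u_j)$, $f(u_j)$, $\sqrt{\nu_j}\,G(u_j)$ and $\sqrt{\nu_j}\,g(u_j)$ are uniformly bounded and converge a.e. By \eqref{tail} and \eqref{pot}, the potentials $I_\alpha*F(u_j)$ and $I_\beta*(\sqrt{\nu_j}\,G(u_j))$ are uniformly bounded and converge a.e. to $I_\alpha*F(u)$ and $I_\beta*(\sqrt\nu\,G(u))$. So $u$ satisfies the equation, and $-\Delta u+\omega u\in L^\infty$. Since $u\in L^{2^*}$, interior estimates give $u\in L^\infty$. Fatou's lemma gives $\nu\cG(u)\le\liminf\nu_j\cG(u_j)<\infty$.

Under the further assumptions, Lemma \ref{poh} shows that
$$(N-2)\|\nabla u_j\|_2^2+N\omega\|u_j\|_2^2+(N+\beta)\nu_j\cG(u_j)$$
converges to the same expression for $u$ and $\nu$. Each term is lower semicontinuous, so each term converges.
\end{proof}

\section{A priori estimates}\label{se3}

Put $m=2N-2$. Given $\gamma\in[0,N)$, call $\rho$ \emph{admissible} if it is radial, bounded, locally Lipschitz and $D_\gamma(|\rho|)<\infty$. For such $\rho$ let
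$$e_\gamma(\rho,R)=\int_0^Rr^m\,(I_\gamma*\rho)(r)\,\rho'(r)\,dr .$$
In the next three lemmas the constants depend only on $N$ and on the order of the kernel.

\begin{Lem}\label{mono}
Let $\rho$ be admissible, $W=I_\gamma*\rho$ and $R>0$. Then
\begin{itemize}
\item[(i)] $|e_\gamma(\rho,R)|\le CR^m\|\rho\|_\infty\big(\|I_\gamma*|\rho|\|_\infty+R^\gamma\|\rho\|_\infty\big)$;
\item[(ii)] if $\rho\ge0$, then $\displaystyle e_\gamma(\rho,R)\le R^mW(R)\rho(R)-\int_0^Rr^{m-1}W\rho\,dr$.
\end{itemize}
\end{Lem}

\begin{proof}
For $\gamma=0$ both claims follow from
\begin{equation}\label{e0}
e_0(\rho,R)=\frac12R^m\rho(R)^2-\frac m2\int_0^Rr^{m-1}\rho^2\,dr.
\end{equation}
Let $\gamma>0$ and $Y(x)=|x|^{N-2}x$, so that $|\mathbb S^{N-1}|\,e_\gamma(\rho,R)=\int_{B_R}W\,Y\cdot\nabla\rho\,dx$. Integration by parts gives
\begin{equation}\label{parts}
e_\gamma(\rho,R)=R^mW(R)\rho(R)-m\int_0^Rr^{m-1}W\rho\,dr-Z,
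\end{equation}
where
\begin{align*}
|\mathbb S^{N-1}|\,Z&=\frac12\iint_{B_R\times B_R}(Y(x)-Y(y))\cdot\nabla I_\gamma(x-y)\,\rho(x)\rho(y)\,dxdy\\
&\quad+\iint_{B_R\times B_R^c}Y(x)\cdot\nabla I_\gamma(x-y)\,\rho(x)\rho(y)\,dxdy .
\end{align*}
The first kernel is bounded by $CR^{N-2}I_\gamma(x-y)$, and so is the second when $|y|\ge2R$. Moreover
$$\iint_{B_R\times(B_{2R}\setminus B_R)}|Y(x)|\,|\nabla I_\gamma(x-y)|\,dxdy=CR^{m+\gamma}<\infty .$$
These bounds justify \eqref{parts}: one proves it for the kernel $c_{N,\gamma}(|x|^2+\eps)^{(\gamma-N)/2}$ and lets $\eps\to0$ by dominated convergence. They also give (i).

For (ii), let $J_\lambda(r,s)=\int_{\mathbb S^{N-1}}|s\theta_0-r\theta|^{-\lambda}\,d\theta$, where $|\theta_0|=1$, and let $J=c_{N,\gamma}J_{N-\gamma}$. These kernels are symmetric in $r$ and $s$. With the nonnegative measure $d\pi=\rho(r)\rho(s)(rs)^{N-1}drds$ we have
\begin{align*}
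Z&=\iint_{r<s<R}\big(r^{N-1}\partial_rJ+s^{N-1}\partial_sJ\big)\,d\pi+\iint_{r<R<s}r^{N-1}\partial_rJ\,d\pi,\\
\int_0^Rr^{m-1}W\rho\,dr&=\iint_{r<s<R}\big(r^{N-2}+s^{N-2}\big)J\,d\pi+\iint_{r<R<s}r^{N-2}J\,d\pi .
\end{align*}
Let $t=r/s<1$. From $s\partial_s|s\theta_0-r\theta|^2=|s\theta_0-r\theta|^2+s^2-r^2$ we obtain
$$-\frac{s\,\partial_sJ_\lambda}{J_\lambda}=\frac\lambda2\Big(1+(s^2-r^2)\frac{J_{\lambda+2}}{J_\lambda}\Big).$$
By H\"older's inequality $J_\lambda$ is log-convex in $\lambda$, so this quantity increases with $\lambda>0$. Poisson's formula gives $J_N=|\mathbb S^{N-1}|\,s^{2-N}/(s^2-r^2)$. Comparing $\lambda=N-\gamma$ with $\lambda=N$, we find
$$0\le-s\,\partial_sJ\le\Big(N-2+\frac2{1-t^2}\Big)J.$$
Since $N\ge3$, we have $N\le m-1$ and
$$(1-t^{N-2})\Big(N-2+\frac2{1-t^2}\Big)\le N-2+\max\{2,N-2\}\le m-1.$$
By homogeneity, $r\partial_rJ=-(N-\gamma)J-s\partial_sJ\ge-(m-1)J$, and
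$$r^{N-1}\partial_rJ+s^{N-1}\partial_sJ=-(N-\gamma)r^{N-2}J+(1-t^{N-2})s^{N-1}\partial_sJ\ge-(m-1)\big(r^{N-2}+s^{N-2}\big)J.$$
Thus $Z\ge-(m-1)\int_0^Rr^{m-1}W\rho\,dr$, and (ii) follows from \eqref{parts}.
\end{proof}

Now take $\gamma=\beta$. For an admissible $\rho\ge0$ and $W=I_\beta*\rho$, put
$$\Psi(\ell)=\ell^{-m}\int_0^\ell r^{m-1}W\rho\,dr,\qquad\Omega(\ell)=\int_{\RN}\frac{\rho(y)}{(\ell+|y|)^{N-\beta}}\,dy.$$
The point of the following weak Harnack inequality is that $C$ does not depend on $L$.

\begin{Lem}\label{harn}
Let $\beta>0$. There are $C,K>1$ such that, for all admissible $\rho\ge0$, all $\ell>0$ and all $L\ge4$,
$$\Psi(\ell)\le C\,\Omega(\ell)\min_{[2\ell,L\ell]}\rho+\ell^{-m}\sup_{0<R\le2KL\ell}\big(-e_\beta(\rho,R)\big).$$
\end{Lem}

\begin{proof}
Replacing $\rho$ by $\rho(\ell\,\cdot)$, we may assume that $\ell=1$.

\textbf{Step 1:} \emph{the barrier.} Let $T=KL$ and
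$$\phi_0(r)=\min\big\{(r-1)^+,\,1,\,(L/r)^N\big\},\qquad\phi(r)=\phi_0(r)\min\big\{1,(2-r/T)^+\big\},\qquad\Phi=I_\beta*\phi .$$
The function $\phi$ is Lipschitz, is positive exactly on $(1,2T)$, equals $1$ on $[2,L]$, and satisfies $\phi'\le\chi_{(1,2)}$. As $r^N\phi_0$ is nondecreasing, $N\phi+r\phi'\ge-2K^{-N}\chi_{B_{2T}}$. By homogeneity of the kernel, $r\Phi'=\beta\Phi+I_\beta*(r\phi')$. On $B_{2T}$ we have $I_\beta*\chi_{B_{2T}}\le CT^\beta$ and
$$\Phi\ge cT^{\beta-N}\int_{L<|y|<T}(L/|y|)^N\,dy\ge cT^\beta K^{-N}\log K.$$
Hence $N\Phi+r\Phi'\ge T^\beta K^{-N}(c\beta\log K-C)$ on $B_{2T}$. Fix $K=K(N,\beta)$ so that this is nonnegative. Since $m-N\ge1$, we get
\begin{equation}\label{barrier}
(r^m\Phi)'\ge r^{m-1}\Phi\qquad\text{on }(0,2T).
\end{equation}

\textbf{Step 2:} \emph{touching from below.} Let $t\ge0$ be the largest number for which $\tilde\rho=\rho-t\phi\ge0$. Then $t\le\min_{[2,L]}\rho$. Also $\tilde\rho(R)=0$ for some $R\in[1,2T]$, since otherwise $t$ could be increased. Write
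$$e_\beta(\rho,R)=t\int_0^Rr^mW\phi'\,dr+e_\beta(\tilde\rho,R)+t\int_0^Rr^m\Phi\,\tilde\rho'\,dr.$$
The first term is at most $Ct\int_{B_2}W\,dx\le Ct\,\Omega(1)$. We apply Lemma \ref{mono}(ii) to the second. In the third we integrate by parts and use \eqref{barrier}. Both boundary terms vanish because $\tilde\rho(R)=0$. As $W=I_\beta*\tilde\rho+t\Phi$, and $\tilde\rho=\rho$ on $[0,1]$, we obtain
$$e_\beta(\rho,R)\le Ct\,\Omega(1)-\int_0^Rr^{m-1}W\tilde\rho\,dr\le C\,\Omega(1)\min_{[2,L]}\rho-\Psi(1).$$
This is the assertion.
\end{proof}

\begin{Lem}\label{decay}
Let $0\le\beta<N$ and $\Lambda\ge0$, and let $\rho\ge0$ be admissible. If $e_\beta(\rho,R)\ge-\Lambda R^m(1+R)^N$ for all $R>0$, then
$$\Psi(\ell)\le C\big(\Lambda+D_\beta(\rho)\big)\ell^{-1}\qquad\text{for }0<\ell\le1 .$$
\end{Lem}

\begin{proof}
Clearly $\Psi(\ell)\le C\ell^{-N}D_\beta(\rho)$ for all $\ell>0$. If $\beta=0$, then \eqref{e0} gives $\ell\Psi'(\ell)=2\ell^{-m}e_0(\rho,\ell)\ge-C\Lambda$ on $(0,1]$. So $\Psi(\ell)\le\Psi(1)+C\Lambda\log(1/\ell)$, which suffices.

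Let $\beta>0$, $\kappa=\min\{1,\beta/2\}$ and $S=\sup_{\ell>0}\ell^\kappa\Psi(\ell)$. Then $S<\infty$, by the bound just noted and because $W\rho$ is bounded. Let $a(\ell)$ be the mean of $\rho$ over $B_\ell\setminus B_{\ell/2}$. On $B_\ell$ we have $W\ge c\,\Omega(\ell)$, and $\Omega(\ell)\ge c\,\ell^\beta a(\ell)$. Hence, for all $\ell>0$,
\begin{equation}\label{mean}
\Omega(\ell)a(\ell)\le C\Psi(\ell)\le CS\ell^{-\kappa},\qquad a(\ell)\le C\sqrt S\,\ell^{-\frac{\beta+\kappa}2}.
\end{equation}
Let $L\ge4$. Splitting $B_{L\ell}$ into dyadic annuli and using $\kappa<\beta$, we get
$$\Omega(\ell)\le C\,\Omega(L\ell)+C\sum_{i\ge0}(2^{-i}L\ell)^\beta a(2^{-i}L\ell)\le C\,\Omega(L\ell)+C\sqrt S\,(L\ell)^{\frac{\beta-\kappa}2}.$$
Together with \eqref{mean} at $L\ell$, this yields
$$\Omega(\ell)\min_{[2\ell,L\ell]}\rho\le\Omega(\ell)\,a(L\ell)\le CS(L\ell)^{-\kappa},$$
with $C$ independent of $L$. By Lemma \ref{harn},
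$$\ell^\kappa\Psi(\ell)\le CL^{-\kappa}S+(1+2KL)^{m+N}\Lambda\qquad\text{for }\ell\le1 .$$
For $\ell\ge1$ we have $\ell^\kappa\Psi(\ell)\le CD_\beta(\rho)$. Fixing $L$ with $CL^{-\kappa}\le1/2$, we conclude that $S\le C(\Lambda+D_\beta(\rho))$.
\end{proof}

\begin{Prop}\label{apriori}
Let $u$ be a solution of \eqref{eq} with $\|u\|+\cG(u)\le E$. If $u$ is radial, or if $(A_4)$ holds, then $\|u\|_\infty\le C$. The constant depends only on $N,\alpha,\beta,\omega,E,F^*$ and, in the second case, on the constants in $(A_4)$.
\end{Prop}

\begin{proof}
Let $M=\|u\|_\infty>0$, define $\ell$ by $\ell^{-N}=F^*(M)^p+M^2$, and set
$$v=\ell^{\frac{N-2}2}u(\ell\,\cdot),\qquad\sigma=\ell^{\frac{N+\alpha}2}F(u(\ell\,\cdot)),\qquad\rho=\ell^{\frac{N+\beta}2}G(u(\ell\,\cdot)).$$
It suffices to show that $\|v\|_\infty\le C$. Indeed, this means that $M^{2^*}\le C(F^*(M)^p+M^2)$, and the right-hand side is $o(M^{2^*})$ as $M\to\infty$.

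By scale invariance and \eqref{HLS}, the quantities $\|\nabla v\|_2$, $D_\alpha(|\sigma|)$ and $D_\beta(\rho)$ are at most $C$. By the choice of $\ell$ we have $|\sigma|\le1$ and $\ell^2v^2\le1$. Then $\|I_\alpha*|\sigma|\|_\infty\le C$ by \eqref{pot}. The equation becomes
\begin{equation}\label{resc}
-\Delta v+\omega\ell^2v=(I_\alpha*\sigma)\,\ell^{\frac{\alpha+2}2}f(u(\ell\,\cdot))-(I_\beta*\rho)\,\ell^{\frac{\beta+2}2}g(u(\ell\,\cdot)).
\end{equation}

\emph{The radial case.} Multiplying \eqref{resc} by $r^mv'$ and integrating gives
$$\frac12R^mv'(R)^2=e_\beta(\rho,R)-e_\alpha(\sigma,R)+\omega\ell^2\int_0^Rr^mvv'\,dr .$$
By Lemma \ref{mono}(i) and an integration by parts, the last two terms are at most $CR^m(1+R)^N$ in modulus. The left-hand side is nonnegative, so Lemma \ref{decay} applies and gives $\Psi(t)\le C/t$ for $t\le1$. On the other hand, the same identity and Lemma \ref{mono}(ii) give
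$$(v')^2\le2(I_\beta*\rho)\rho+C\qquad\text{on }(0,1].$$
Hence $\int_{t/2}^t(v')^2\,dr\le Ct(\Psi(t)+1)\le C$, and so $\int_{t/2}^t|v'|\,dr\le C\sqrt t$ for $t\le1$. Summing over $t=2^{-i}$, we find $\int_0^1|v'|\,dr\le C$. Finally $\int_1^\infty|v'|\,dr\le C\|\nabla v\|_2$ and $v$ vanishes at infinity. So $\|v\|_\infty\le C$.

\emph{The case of $(A_4)$.} We may assume that $M\ge2s_1$. Let $A=\|v\|_\infty$ and $w=(|v|-\ell^{\frac{N-2}2}s_1)^+$, so that $A\le2\|w\|_\infty$. By Kato's inequality, \eqref{resc} and $(A_4)$, we have $-\Delta w\le CA^{\frac{\alpha+2}{N-2}}$. As $\|w\|_{2^*}\le C$, the mean value inequality on balls of radius $t$ gives
$$A\le Ct^{-\frac{N-2}2}+Ct^2A^{\frac{\alpha+2}{N-2}}\qquad\text{for all }t>0 .$$
Optimizing in $t$ we get $A\le CA^{\frac{\alpha+2}{N+2}}$. Since $\alpha<N$, it follows that $A\le C$.
\end{proof}

\section{Proofs of the main results}

Choose an odd $\theta_n\in\cC^1(\R)$ with $0\le\theta_n'\le1$, $\theta_n(s)=s$ for $|s|\le n$, and $\theta_n'(s)=0$ for $|s|\ge n+1$. The \emph{truncated problem} has the nonlinearities $F\circ\theta_n$ and $G\circ\theta_n$, and we mark its functionals by a superscript $n$. The truncated nonlinearities have compactly supported derivatives, and $|F\circ\theta_n|\le F^*$. They inherit $(A_1)$, $(A_2)$ and any parity. For $n\ge s_1$ they also inherit $(A_4)$, with the same constants.

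Let $\Theta\ge0$ be a nondecreasing $\cC^1$ function on $[0,\infty)$ with $\Theta(0)=0$. Except in the proof of Theorem \ref{T3}, we take $\Theta(t)=t$. Put
$$\cK(u)=\|u\|^2-\cF^n(u)+\Theta(\cG^n(u)).$$
The functionals $\cF^n$, $\cG^n$ and $\cK$ are of class $\cC^1$ on each space $X_R=X\cap H^1_0(B_R)$. Indeed, the truncated nonlinearities define $\cC^1$ maps from $L^{2^*}(B_R)$ to $L^2(B_R)$, and $D_\gamma$ is a bounded quadratic form on $L^2(B_R)$.

Let $\Pi_0=[0,1]$, with the convention $\partial\Pi_0=\{1\}$, and let $\Pi_k=[-1,1]^k$ for $k\ge1$. We consider $k\ge1$ only when $X\neq H$, $G$ is even and $F$ is even or odd, so that $\cK$ is even. A \emph{$k$-path} is a continuous map $\xi:\Pi_k\to X_R$, for some $R$, which vanishes at $0$ and is odd if $k\ge1$. It is \emph{bounded} if $\sup_z\|\xi(z)\|_\infty<\infty$. Let $\Gamma_k$ be the set of $k$-paths with $\cK\circ\xi<0$ on $\partial\Pi_k$, and let
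$$c_k=\inf_{\xi\in\Gamma_k}\max_{\Pi_k}\cK\circ\xi .$$

\begin{Lem}\label{geom}
{\rm(i)} There are $b_k>0$, independent of $n$, $G$ and $\Theta$, such that $c_k\ge b_k$ and $b_k\to\infty$.

{\rm(ii)} If $\beta\le\alpha$ and $(A_3)$ holds, then for each $k$ there is a bounded $k$-path $\xi_k$ with $\cI\circ\xi_k<0$ on $\partial\Pi_k$.
\end{Lem}

\begin{proof}
(i) By \eqref{HLS} there is $r_0>0$ such that $\cK(u)\ge\frac12\|u\|^2$ for $\|u\|\le r_0$. So $c_k\ge r_0^2/2$.

Let $X\ne H$, and let $Z_k$ be the orthogonal complement of the first $k-1$ vectors of an orthonormal basis of $X$. Fix $r>0$. By Lemma \ref{comp}(i), the supremum of $\|F^*(u)\|_p$ over $\{u\in Z_k:\|u\|\le r\}$ tends to $0$. So $\cK(u)\ge\frac12\|u\|^2$ on this set for all large $k$. Given $\xi\in\Gamma_k$, let $U=\{z\in(-1,1)^k:\|\xi(z)\|<r\}$. The Borsuk--Ulam theorem gives $z\in\partial U$ with $\xi(z)\in Z_k$. Then $\cK(\xi(z))\ge0$, so $z\notin\partial\Pi_k$ and $\|\xi(z)\|=r$. Thus $c_k\ge r^2/2$.

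(ii) Let $k\ge1$ and let $T$ be large. For $1\le i\le k$ put $U_i(t)=\{T^i<|x|<T^i+th_i\}$, where $h_i\in(0,T^i)$ is chosen so that $D_\alpha(\chi_{U_i(1)})=1$. If $\alpha>0$, then $|U_i(1)|\le CT^{i(N-\alpha)/2}$ by \eqref{tail}. Hence
$$\int_{U_j(1)}I_\alpha*\chi_{U_i(1)}\,dx\le CT^{-\frac{N-\alpha}2}\qquad\text{for }i\ne j.$$
If $\alpha=0$, these integrals vanish. For $z\in\partial\Pi_k$ let
$$w_z=s_0\,\zeta\sum_{i=1}^k\sgn(z_i)\chi_{U_i(|z_i|)},\qquad d(z)=\sum_{i=1}^kD_\alpha(\chi_{U_i(|z_i|)})\ge1 .$$
As $T\to\infty$, we have $\cF(w_z)=F(s_0)^2d(z)+o(1)$ uniformly in $z$. Likewise $\cG(w_z)=G(s_0)^2d(z)+o(1)$ if $\alpha=\beta$, and $\|w_z\|_2^2=s_0^2d(z)$ if $\alpha=0$. In the three cases of $(A_3)$, let $\mathcal L$ denote $\cF$, $\cF-\cG$ and $\cF-\cG-\omega\|\cdot\|_2^2$ respectively. Then $\mathcal L(w_z)\ge c>0$ for a fixed large $T$.

The map $z\mapsto w_z$ is odd and continuous into $L^2$. Convolution with a narrow radial mollifier gives an odd continuous map $z\mapsto\tilde w_z\in X_R$, uniformly close to it in $L^2$, with $|\tilde w_z|\le|s_0|$. So $\mathcal L(\tilde w_z)\ge c/2$. As $\lambda\to\infty$,
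$$\lambda^{-N-\alpha}\,\cI(\tilde w_z(\cdot/\lambda))\to-\mathcal L(\tilde w_z)$$
uniformly in $z$. We fix a large $\lambda$ and put $\xi_k(tz)=t\tilde w_z(\cdot/\lambda)$ for $t\in[0,1]$. For $k=0$ we use this construction with one annulus and $z=1$, which needs no parity when $\zeta=1$.
\end{proof}

\begin{Lem}\label{PS}
If $c_k<\infty$, there are compactly supported $u_j\in X$ and radii $R_j\to\infty$ such that, with $\nu_j=\Theta'(\cG^n(u_j))$:
\begin{itemize}
\item[(i)] $\cK(u_j)\to c_k$ and $\cP^n_{\nu_j}(u_j)\to0$;
\item[(ii)] $\sup\{|\langle\cR^n_{\nu_j}(u_j),\psi\rangle|:\psi\in\cC_0^\infty(B_{2R_j}),\ \|\psi\|\le1\}\to0$;
\item[(iii)] $\|u_j\|_{L^{2^*}(\RN\setminus B_{R_j})}\to0$.
\end{itemize}
\end{Lem}

\begin{proof}
For large $j$ take $\xi\in\Gamma_k$ with $\max\cK\circ\xi\le c_k+j^{-2}$, and take $R\ge j$ such that $\xi$ has values in $X_R$. On $\R\times X_{8R}$ consider the $\cC^1$ functional
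$$\cJ(t,v)=\cK(v(e^{-t}\cdot))=e^{(N-2)t}\|\nabla v\|_2^2+\omega e^{Nt}\|v\|_2^2-e^{(N+\alpha)t}\cF^n(v)+\Theta\big(e^{(N+\beta)t}\cG^n(v)\big).$$
Let $\Sigma=\{0\}\times\xi(\Pi_k)$. Let $\mathcal N$ be the set of points within distance $2/j$ of $\Sigma$ at which $|\cJ-c_k|\le2j^{-2}$.

Suppose that $\|\cJ'\|\ge8/j$ on $\mathcal N$. The quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{W} then gives a continuous map of $\R\times X_{8R}$ into itself which is the identity outside $\mathcal N$ and sends $\Sigma$ into $\{\cJ\le c_k-j^{-2}\}$. If $k\ge1$, this map can be chosen to commute with $(t,v)\mapsto(t,-v)$. It fixes the points where $\cJ\le0$, because $c_k>0$. Applying it to $(0,\xi)$ and composing with $(t,v)\mapsto v(e^{-t}\cdot)$, we obtain an element of $\Gamma_k$ lying below the level $c_k$. This is impossible.

So $\|\cJ'(t_j,v_j)\|<8/j$ at some $(t_j,v_j)\in\mathcal N$. Put $u_j=v_j(e^{-t_j}\cdot)$ and $R_j=2R$, and note that $e^{|t_j|}\le2$. Claim (i) holds since $\partial_t\cJ(t_j,v_j)=\cP^n_{\nu_j}(u_j)$. Claim (iii) holds since $v_j$ is within $2/j$ of $X_R$. For $\psi\in X_{4R}$ we have
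$$2\langle\cR^n_{\nu_j}(u_j),\psi\rangle=\partial_v\cJ(t_j,v_j)[\psi(e^{t_j}\cdot)],$$
which gives (ii) for $\psi\in X$. The distribution $\cR^n_{\nu_j}(u_j)$ has the symmetries that define $X$. So a general $\psi$ may be replaced by its $\cO$-average, antisymmetrized under $\tau$ if $X=H_\tau$.
\end{proof}

\begin{Prop}\label{exist}
Let $\beta\le\alpha$, and assume $(A_4)$ if $X\ne\Hr$. Let $\xi$ be a bounded $k$-path with $\cI\circ\xi<0$ on $\partial\Pi_k$. Then \eqref{eq} has a nontrivial solution $u\in X$ with $\cI(u)\le\max\cI\circ\xi$. If $X\neq H$, then also $\cI(u)\ge b_k$.
\end{Prop}

\begin{proof}
Let $d=\max\cI\circ\xi$. For large $n$ the truncation does not affect $\xi$, so $\xi\in\Gamma_k$ and $b_k\le c_k\le d$. We claim that
\begin{equation}\label{bdd}
\cI^n(u)\le d+1\ \text{ and }\ |\cP^n(u)|\le1\quad\Longrightarrow\quad\|u\|+\cG^n(u)\le E,
\end{equation}
with $E$ independent of $n$. Indeed, \eqref{IP} bounds $\|\nabla u\|_2$, and it bounds $\omega\|u\|_2^2$ if $\alpha>0$. If $\alpha=0<\omega$, we use instead $\|u\|^2\le d+1+\cF^n(u)$ and the estimate $\cF^n(u)\le\frac\omega2\|u\|_2^2+C\|\nabla u\|_2^{2^*}$, which follows from \eqref{Fstar}. Finally $\cG^n(u)\le d+1+\cF^n(u)$ is bounded by \eqref{HLS}. The same argument applies without truncation.

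Fix $n$ and let $\{u_j\}$ be given by Lemma \ref{PS}. If $X\ne H$, Lemmas \ref{comp}(i) and \ref{lim} show that a subsequence converges to a solution $u$ of the truncated problem with $\cI^n(u)=c_k$.

Let $X=H$. Then $\cF^n(u_j)\not\to0$, for otherwise $\cP^n(u_j)\to0$ would force $\cI^n(u_j)\to0$. By Lemma \ref{comp}(ii), $u_j(\cdot+y_j)\weakto u\neq0$ along a subsequence. By Lemma \ref{PS}(iii), $|y_j|-R_j$ is bounded above. So for each $\psi\in\cC_0^\infty(\RN)$ the support of $\psi(\cdot-y_j)$ eventually lies in $B_{2R_j}$. Lemmas \ref{PS}(ii) and \ref{lim} show that $u$ solves the truncated problem. By Lemma \ref{poh}, \eqref{IP} and lower semicontinuity, $\cI^n(u)\le c_0\le d$.

In both cases $\|u\|+\cG^n(u)\le E$. Proposition \ref{apriori} gives $\|u\|_\infty\le C$ with $C$ independent of $n$. For $n>C$, the function $u$ solves \eqref{eq} and $\cI(u)=\cI^n(u)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
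\emph{Necessity.} If $(A_3)$ fails, then in its three cases we have $\cF=0$, $\cF\le\cG$ and $\cF\le\cG+\omega\|\cdot\|_2^2$ respectively. So $\cP(u)\ge(N-2)\|\nabla u\|_2^2$, and every solution is trivial by Lemma \ref{poh}.

\emph{Existence and multiplicity.} Assume $(A_3)$, and apply Proposition \ref{exist} to the paths of Lemma \ref{geom}(ii). With $X=\Hr$ and $k=0$ we get a nontrivial radial solution. Letting $k\to\infty$ we get Theorem \ref{T1}(b) for $X=\Hr$, and the nonradial solutions of Theorem \ref{T2} for $X=H_\tau$.

\emph{Sign.} Let $s_0>0$, the other case being symmetric. By $(A_1)$ and $(A_2)$ we have $f(0)=g(0)=0$. So $F(s^+)$ and $G(s^+)$ are of class $\cC^1$ and satisfy $(A_1)$--$(A_3)$. A nontrivial radial solution of the corresponding problem vanishes at infinity and satisfies $-\Delta u+\omega u=0$ on $\{u<0\}$. By the maximum principle $u\ge0$, and so $u$ solves \eqref{eq}.

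\emph{Least energy.} Let $X=\Hr$, or let $X=H$ and assume $(A_4)$. Let $\{u_j\}$ be a minimizing sequence for $\cI$ among the nontrivial solutions in $X$. By Lemma \ref{poh}, \eqref{bdd} and Proposition \ref{apriori}, the quantities $\|u_j\|$, $\cG(u_j)$ and $\|u_j\|_\infty$ are bounded. Moreover $(N-2)\|u_j\|^2\le(N+\alpha)\cF(u_j)$. Since $\cF(u)=o(\|u\|^2)$ near $0$, both $\|u_j\|$ and $\cF(u_j)$ stay away from $0$. By Lemmas \ref{comp} and \ref{lim}, a subsequence (translated, if $X=H$) converges weakly to a nontrivial solution $u\in X$. Lemma \ref{poh} and \eqref{IP} give $0<\cI(u)\le\lim\cI(u_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $X=\Hr$ and $\Theta(t)=\vartheta(\mu t)$, where $\vartheta(t)=t$ for $t\le1$ and $\vartheta(t)=1+\log t$ for $t\ge1$. Fix $k$. Let $\xi_k$ be the path of Lemma \ref{geom}(ii) for the problem with $G=0$ and $\beta=\alpha$, and put $d_k=1+\max(\|\xi_k\|^2-\cF(\xi_k))$. As $\cG\circ\xi_k$ is bounded, we have $\xi_k\in\Gamma_k$ and $b_k\le c_k\le d_k$ for all small $\mu$ and all $n\ge|s_0|$.

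The sequence of Lemma \ref{PS} satisfies $\nu_j=\mu/\max\{1,\mu\cG^n(u_j)\}$. So $\nu_j\cG^n(u_j)\le1$, and
$$(N+\alpha)\cK(u_j)-\cP^n_{\nu_j}(u_j)\ge(\alpha+2)\|\nabla u_j\|_2^2+\alpha\omega\|u_j\|_2^2-(N+\beta).$$
As in the proof of \eqref{bdd}, $\|u_j\|$ and $\vartheta(\mu\cG^n(u_j))$ are bounded for large $j$, independently of $n$ and $\mu$. Hence $\nu_j\to\nu(\mu)\in(0,\mu]$ along a subsequence. By Lemmas \ref{comp}(i) and \ref{lim}, we may assume that $u_j\to u_\mu$ and $\cG^n(u_j)\to\cG^n(u_\mu)$, where $u_\mu$ solves the truncation of $(P_{\nu(\mu)})$. Proposition \ref{apriori}, applied with the repulsive nonlinearity $\sqrt{\nu(\mu)}\,G\circ\theta_n$, bounds $\|u_\mu\|_\infty$ independently of $n$ and $\mu$. Fix $n$ above this bound. Then $u_\mu$ solves $(P_{\nu(\mu)})$, and
$$\cK(u_\mu)\in[b_k,d_k],\qquad\nu(\mu)=\frac{\mu}{\max\{1,\mu\cG(u_\mu)\}}.$$

Suppose that $\mu\cG(u_\mu)>1$ along a sequence $\mu\to0$. Then $\nu(\mu)\cG(u_\mu)=1$. But Lemmas \ref{poh}, \ref{comp}(i) and \ref{lim}, the last with $\nu=0$, give $\nu(\mu)\cG(u_\mu)\to0$ along a subsequence. This is a contradiction. So $\nu(\mu)=\mu$ for all small $\mu$, and $u_\mu$ solves $(P_\mu)$ with energy in $[b_k,d_k]$.

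The case $k=0$ is the first assertion. For the second, use $b_k\to\infty$ to choose $k_1<k_2<\dots$ such that the intervals $[b_{k_i},d_{k_i}]$, which do not depend on $\mu$, are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The constants below do not depend on $\eps$. For a solution $u$ let $E=\{u>1\}$. Then $0\le F_0(u)\le\chi_E\le G(u)$, and Lemma \ref{poh} gives
\begin{equation}\label{ex}
\|\nabla u\|_2^2+\cG(u)\le C\eps^2D_\alpha(\chi_E).
\end{equation}

(a) For $u\in H$, the right-hand side of \eqref{eq} lies in $L^{\frac{2N}{N+2}}(\RN)$. So a weak solution may be tested with $(|u|-2)^+\sgn u$, which gives $|u|\le2$. Also $\cG(u)\le C\|u\|_{2^*}^{2(N+\beta)/(N-2)}<\infty$. Thus \eqref{ex} holds for all weak solutions.

Let $Q$ be a unit cube. If $u\le1/2$ on at least half of $Q$, the Poincar\'e inequality gives $|E\cap Q|\le C\int_Q|\nabla u|^2dx$. Otherwise $|E\cap Q|\le1\le CD_\beta(\chi_QG(u))$. Summing over the lattice cubes, we get $|E|\le C(\|\nabla u\|_2^2+\cG(u))$. Since $I_\alpha\le CI_\beta$ outside $B_1$,
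$$D_\alpha(\chi_E)\le C|E|+CD_\beta(\chi_E)\le C\big(\|\nabla u\|_2^2+\cG(u)\big).$$
For small $\eps$, \eqref{ex} forces $u=0$.

(b) Put $\ell=\eps^{-2/(\alpha-\beta)}$. Let $u$ be a nontrivial radial solution. By \eqref{ex}, $E$ is not empty. Let $R=\max\{r:u(r)\ge1\}$. Then $D_\alpha(\chi_E)\le CR^{\alpha-\beta}\cG(u)$, so \eqref{ex} gives $R\ge c\ell$. If $u\ge1/2$ on $[R,R+1]$, then $\cG(u)\ge cR^{N-1}$. Otherwise $\|\nabla u\|_2^2\ge cR^{N-1}$. By \eqref{IP},
\begin{equation}\label{radlow}
\cI(u)\ge c\,\ell^{N-1}.
\end{equation}

We compare this with a cloud of small bumps. Fix $w\in\cC_0^\infty(B_{1/4})$ with $0\le w\le2=w(0)$, so that $\int F_0(w)\,dx>0$. Let $T=\lambda\ell$, with $\lambda\ge1$ to be chosen. Let $k=\lceil T^{1-\beta/N}\rceil$ and $n=k^N$. For small $\eps$ we have $T^{N-\beta}\le n\le2^NT^{N-\beta}$ and $T/k\ge1$. Put
$$v=\sum_{z\in\{1,\dots,k\}^N}w\Big(\cdot-\frac Tkz\Big).$$
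The supports are disjoint, and
$$\|v\|^2+\cG(v)\le Cn\big(1+(T/k)^{\beta-N}k^\beta\big)\le Cn,\qquad\cF(v)\ge c\,\eps^2n^2T^{\alpha-N}\ge c\lambda^{\alpha-\beta}n,$$
with constants independent of $\lambda$. Fix $\lambda$ so large that $\cI(v)<0$. For $t\in[0,1]$ we have $\cI(tv)\le\|v\|^2+\cG(v)\le C\ell^{N-\beta}$. By Proposition \ref{exist} with $X=H$, the ground state energy is at most $C\ell^{N-\beta}$. Since $\beta>1$, this is below the bound \eqref{radlow} when $\eps$ is small. By translation invariance, no ground state is radial about any point.
\end{proof}

\end{document}
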